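# Resonant solitons of the 3×3 operator and Horn's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common zero of the two transmission coefficients of the $3\times3$ operator gives a resonant soliton, in which two solitons fuse into one or one decays into two. For a single resonance, two of the three soliton positions determine the third. We find the law that replaces this relation for any number of solitons, with eigenvalues that may be multiple, common or nearly common. We first show that the incoming and outgoing positions of every localized solution of the three-wave interaction form the boundary of a hive. We then prove the converse whenever one of the six asymptotic waves is absent: every point in the interior of the resulting cone is attained exactly by a multisoliton solution. Its scattering data are built from the minimizer of a convex function, and the solution is exponentially close to a honeycomb of elementary resonant solitons. In particular, $N$ pairs of solitons at positions $\alpha_j,\beta_j$ can be totally up-converted into $N$ solitons at positions $\gamma_j$ if and only if $(\alpha,\beta,\gamma)$ is interior to the cone of spectra of Hermitian matrices $\mathsf A$, $\mathsf B$, $\mathsf A+\mathsf B$.

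## 1. Introduction

This paper concerns the resonant multisoliton solutions of the eigenvalue problem

$$\partial_xV-i\zeta JV=-QV,\qquad J=\mathrm{diag}(J_1,J_2,J_3),\quad J_1>J_2>J_3, \tag{1.1}$$

on the whole line, with $Q$ off-diagonal and anti-hermitian. This is the spectral problem of the three-wave resonant interaction (3WRI) in the soliton decay case. The component $Q_{13}$ is the pump, and $Q_{12}$, $Q_{23}$ are the daughter waves.

The Lax pair and the first solutions describing soliton decay are due to Zakharov and Manakov [1]. Kaup [2] developed the inverse scattering transform, and the exchange of solitons and radiation was reviewed in [3]. In 2003, Shchesnovich and Yang [4] gave formulas for solitons with zeros of any order. In 2011, Kaup and Van Gorder [5] analyzed a common simple zero of the transmission coefficients $R_{11}$ and $S_{33}$. They found that the scattering data bifurcate into two options, A and B, which describe down-conversion and up-conversion. Later work treated semiclassical soliton ensembles [6] and long-time asymptotics for generic data [7].

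As in [5], an $(M,N)$-soliton is one for which $R_{11}$ and $S_{33}$ have $M$ and $N$ zeros in the upper half plane. That paper notes that in the resonant $(1,1)$-soliton the position of one wave is fixed by the other two. It ends by observing that a fully resonant $(N,N)$-soliton would also convert totally. To our knowledge, it has not been determined which incoming and outgoing configurations such solutions can connect.

Our purpose is to answer this question. The answer is a polyhedral cone. For total conversion it is the cone of Horn's problem on the eigenvalues of a sum of Hermitian matrices, solved by Klyachko [8] and by Knutson and Tao [9].

Several of our tools come from elsewhere. Webs of resonant solitons are familiar for the KP equation [10]. Speyer [11] related hives to determinants of sums of three positive matrices. His matrices are arbitrary, whereas those of a soliton solution are all generated by one operator, and this restriction is the main difficulty in the converse. The duality used in Section 3 is a case of the conjugacy theorem of discrete convex analysis [12]. In Section 4 we use the Fock–Goncharov coordinates on triples of flags [13] and the Goncharov–Shen potential [14]. The use of its positive critical point is modeled on work of Rietsch and of Judd and Rietsch for flag varieties [15]. The determinants that arise are of Hermite–Padé type, whose integrable structure is described in [16]. Apart from standard facts and the Knutson–Tao theorem, we prove what we use.

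In Section 2 we describe the soliton solutions and define their positions. In Section 3 we derive the constraints on the positions (Theorem 1). In Section 4 we construct solutions with prescribed positions (Theorem 2). Total up-conversion is treated in Section 5, and Section 6 concludes. A determinant estimate is derived in Appendix A.

## 2. The Soliton Solutions and Their Asymptotic Data

### 2.1 Channels and positions

Let the real diagonal matrix $K$ govern the time dependence, with $I,J,K$ linearly independent. Put

$$y_a=J_ax+K_at,\qquad Q_{ab}=(J_a-J_b)u_{ab},\qquad u_{ba}=\bar u_{ab}.$$

We regard $u$ as a function of $y\in\mathbb R^3$ that is invariant along $\mathbf 1=(1,1,1)$, and write $\partial_a=\partial/\partial y_a$. Whenever $a,b,c$ appear together, they are a cyclic permutation of $1,2,3$. The 3WRI is then

$$\partial_cu_{ab}=u_{ac}u_{cb}. \tag{2.1}$$

The wave $u_{ab}$ has characteristic coordinate $z_c=y_a-y_b$ and intensity $w_c=|u_{ab}|^2$. We orient time so that $t$ increases with $y_2$. It then decreases with $y_1$ and $y_3$.

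Call a $C^1$ solution *localized* if $|u_{ab}|\le C(1+|z_c|)^{-2}$ on the whole plane. No assumption is made on its scattering data. By (2.1), the six profiles

$$w_c^\pm(z_c)=\lim_{y_c\to\pm\infty}w_c$$

exist. We call them *channels*. The channels marked $+$ are the two incoming daughters and the outgoing pump. Those marked $-$ are the outgoing daughters and the incoming pump.

The *action* of a channel is $\int w_c^\pm\,dz$. A sech soliton with eigenvalue $i\epsilon/2$ has action $\epsilon$. Suppose that the six actions are $\epsilon n_c^\pm$, with integers $n_c^\pm$. Cut each profile into $n_c^\pm$ consecutive pieces of action $\epsilon$. The *positions*

$$\xi^\pm_{c,1}\ge\xi^\pm_{c,2}\ge\cdots$$

are the centroids of these pieces, and $\xi$ denotes all six lists. For a train of well separated equal solitons they are essentially the soliton centers.

The symmetry $u(y)\mapsto\epsilon u(\epsilon y)$ multiplies actions by $\epsilon$ and divides positions by $\epsilon$. We shall therefore do all calculations with unit action 1.

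### 2.2 The soliton solutions

We use the matrix form of the dressing formulas (see [17]). Let $T$ be a $d\times d$ matrix whose eigenvalues have positive real part. Let $v_1,v_2,v_3\in\mathbb C^d$, let $X_c$ be the span of the vectors $T^jv_c$, and assume $X_1+X_2+X_3=\mathbb C^d$. Let $\Phi$ have columns $\phi_c=e^{-y_cT}v_c$, and set

$$G=\sum_c\int_{y_c}^\infty e^{-sT}v_cv_c^\dagger e^{-sT^\dagger}ds,\qquad u=\Phi^\dagger G^{-1}\Phi,\qquad \tau=\det G. \tag{2.2}$$

Then $G>0$, $\partial_cG=-\phi_c\phi_c^\dagger$ and $TG+GT^\dagger=\Phi\Phi^\dagger$. Differentiation gives (2.1) and

$$w_c=-\partial_a\partial_b\log\tau. \tag{2.3}$$

We call these the *soliton solutions*. The Jordan form of $T$ is arbitrary, so multiple and common zeros are included.

For a row vector $\ell$, let $f_\ell$ have components $\ell e^{-sT}v_c\in L^2(y_c,\infty)$. These functions form a $d$-dimensional space $\mathcal E$ with $\|f_\ell\|^2=\ell G\ell^\dagger$. For any orthonormal basis $f_k$ of $\mathcal E$,

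$$u_{ab}=\sum_k\overline{f_{k,a}(y_a)}\,f_{k,b}(y_b).$$

Each component lies in a fixed finite-dimensional, translation-invariant space. Its endpoint value is therefore bounded by a constant times its norm.

Split the indices into sets $I,I'$. After a translation along $\mathbf 1$, suppose that $y_i\le0$ on $I$ and $y_i\ge g\ge0$ on $I'$. Put $X_I=\sum_{i\in I}X_i$. The functions $f_\ell$ with $\ell|_{X_I}=0$ have no components in $I$. A function orthogonal to these has least norm among all those with the same $\ell|_{X_I}$. Its components in $I'$ thus have norm at most $Ce^{-\eta g}\,|\ell|_{X_I}|$ for some $\eta>0$, while its components in $I$ have norm at least $C^{-1}|\ell|_{X_I}|$.

It follows that $|u_{ij}|\le Ce^{-\eta g}$ for $i\in I$ and $j\in I'$. Any two indices can be separated in this way with $g\ge|y_i-y_j|/2$. Hence **every soliton solution is localized**.

To identify the scattering data, put $\Theta=I-\Phi^\dagger G^{-1}(T-i\zeta)^{-1}\Phi$. Direct differentiation shows that $\Theta e^{i\zeta\,\mathrm{diag}\,y}$ solves (1.1). Also,

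$$\det\Theta=\prod_{\lambda\in\mathrm{spec}\,T}\frac{\zeta-i\bar\lambda}{\zeta+i\lambda},\qquad (I-\Theta)_{ij}=\sum_k\overline{f_{k,i}(y_i)}\int_0^\infty e^{i\zeta s}f_{k,j}(y_j+s)\,ds.$$

Apply the above splitting twice. As $x\to+\infty$, $\Theta$ tends to a diagonal matrix whose entries are the corresponding products for $T$ acting on $\mathbb C^d/(X_2+X_3)$, $(X_2+X_3)/X_3$ and $X_3$. As $x\to-\infty$ the same holds with the indices 1 and 3 interchanged. So $Q$ is reflectionless. If any two of the $X_c$ span $\mathbb C^d$, the zeros of $R_{11}$ and $S_{33}$ are the numbers $i\bar\lambda$, with $\lambda$ an eigenvalue of $T|_{X_1}$ and $T|_{X_3}$ respectively.

The two options of [5] have $T=\frac12I$ and $d=2$ or $d=1$. Up to translation,

$$\tau_A=e^{-y_1-y_2}+e^{-y_2-y_3}+e^{-y_3-y_1},\qquad \tau_B=e^{-y_1}+e^{-y_2}+e^{-y_3}. \tag{2.4}$$

### 2.3 The polygon of a collision

Take integers $d,m_1,m_2,m_3$ such that

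$$n_c^+=m_a+m_b-d\ge0,\qquad n_c^-=d-m_c\ge0. \tag{2.5}$$

The polygon

$$P=\{\mu\in\mathbb R^3:\ \mu_1+\mu_2+\mu_3=d,\ \ 0\le\mu_c\le m_c\}$$

has a side $\mu_c=0$ of length $n_c^+$ and a side $\mu_c=m_c$ of length $n_c^-$. We assume that $P$ is two-dimensional, which means that at least two waves occur. Its lattice points $P_{\mathbb Z}$ divide it into unit triangles.

Each interior edge is the short diagonal of a rhombus $e=(\kappa,c)$. For a function $h$ on $P_{\mathbb Z}$, the *slack* of this rhombus is

$$\ell_e(h)=h_{\kappa+e_b+e_c}+h_{\kappa+e_a+e_c}-h_{\kappa+e_a+e_b}-h_{\kappa+2e_c}, \tag{2.6}$$

where $e_1,e_2,e_3$ are the unit vectors. The function $h$ is a *hive* if all slacks are nonnegative, and a *strict hive* if all are positive. The piecewise linear interpolant of a hive is concave. With $q(\mu)=\sum_c\binom{\mu_c}{2}$, all slacks of $-q$ equal 1.

The *boundary* $\partial h$ consists of the successive increments of $h$ along each side, traversed in the direction $e_a-e_b$. The image of $\partial$ is the hyperplane $\mathcal L$ on which $\sum\xi^+_{c,j}=\sum\xi^-_{c,j}$. Let $\mathcal C_P\subset\mathcal L$ be the cone of boundaries of hives. Its interior $\mathcal C_P^\circ$ in $\mathcal L$ is the set of boundaries of strict hives.

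## 3. The Constraints on the Positions

Let $u$ be localized. By (2.1), $\partial_cw_c=2\,\mathrm{Re}(u_{12}u_{23}u_{31})$ for each $c$. These local Manley–Rowe relations are the integrability conditions for a function $F$ on $\mathbb R^3$ with

$$\partial_a\partial_bF=-w_c,\qquad\partial_c^2F=w_a+w_b. \tag{3.1}$$

For a soliton solution, $F$ is $\log\tau$ plus an affine function.

Put $p=-\nabla F$. The component $p_c$ decreases with $y_c$ and has finite limits as $y_c\to\pm\infty$. These limits are constants, since $\partial_ap_c$ and $\partial_bp_c$ tend to zero. Add a linear function to $F$ so that the limit at $+\infty$ is 0, and call the other limit $m_c$. The sum $d=p_1+p_2+p_3$ is constant.

Localization gives $p_c\to0$ uniformly as $y_c-\max(y_a,y_b)\to\infty$. Likewise $p_c\to m_c$ as $\min(y_a,y_b)-y_c\to\infty$. In both cases the rate is cubic. Hence the limits

$$F_c^+=\lim_{y_c\to+\infty}F,\qquad F_c^-=\lim_{y_c\to-\infty}(F+m_cy_c)$$

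exist, and both are approached from above.

In either limit, $p_a$ becomes a function of $z_c$ with derivative $-w_c^\pm$. As $z_c$ increases, it runs from $m_a$ to $d-m_b$ in the first case and from $d-m_c$ to 0 in the second. So the actions are given by (2.5). If they are integers, then so are $d=n_c^++n_a^-+n_b^-$ and the $m_c$.

Now define the concave function

$$h(\mu)=\inf_y\,\bigl(F(y)+\mu\cdot y\bigr),\qquad\mu\in P. \tag{3.2}$$

On a side of $P$, the infimum can be computed from $F_c^\pm$ and is a Legendre transform in one variable. It is finite because $w_c^\pm$ has a finite first moment. At distance $s$ along the side, its derivative is the value of $z$ for which $\int_z^\infty w_c^\pm=s$. The increment over the $j$th unit step is therefore the centroid $\xi_{c,j}^\pm$. Thus $\partial h=\xi$, and concavity makes $h$ finite on all of $P$.

Next consider a rhombus in $P$ of any side length $s>0$. Its obtuse vertices are $\mu=\kappa+s(e_b+e_c)$ and $\mu'=\kappa+s(e_a+e_c)$. Its acute vertices are $\nu=\kappa+s(e_a+e_b)$ and $\nu'=\kappa+2se_c$.

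Take any $y,y'$, and translate $y'$ along $\mathbf 1$ so that $y_c'=y_c$. This does not change $F(y')+\mu'\cdot y'$. Let $\underline y$ and $\overline y$ be the componentwise minimum and maximum of $y,y'$. Then

$$F(\underline y)+F(\overline y)\le F(y)+F(y'),\qquad \nu\cdot\underline y+\nu'\cdot\overline y\le\mu\cdot y+\mu'\cdot y'. \tag{3.3}$$

The difference in the first inequality is either zero or the integral of $w_c$ over a rectangle. The second inequality reduces to $\underline y_a+\underline y_b\le y_a'+y_b$. Adding them and taking infima gives $h(\nu)+h(\nu')\le h(\mu)+h(\mu')$. So $h$ is a hive.

For a soliton solution this hive is strict. Such a solution is real-analytic, and since two waves are nonzero, (2.1) shows that all three are. Divide a unit rhombus into nine equal rhombi. The slacks add, so it suffices to treat the central one. Its vertices are interior to $P$, where the infimum (3.2) is attained.

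Let $y,y'$ be minimizers for $\mu,\mu'$, and suppose that the slack is zero. Then $\underline y$ is a minimizer for $\nu$, and equality holds in (3.3). This forces $y_a'\le y_a$ and $y_b\le y_b'$, and the integral of $w_c$ over $[y_a',y_a]\times[y_b,y_b']$ vanishes. By analyticity the rectangle is degenerate, so $\underline y$ equals $y$ or $y'$. But then $p$ takes two different values at one point, which is impossible. We have proved the following.

**Theorem 1.** *Let a localized solution of the 3WRI have actions $\epsilon n_c^\pm$, with $\epsilon>0$ and integers $n_c^\pm$, and with at least two waves occurring. Then the $n_c^\pm$ are the side lengths of a polygon $P$, and the positions satisfy $\xi\in\mathcal C_P$. For a soliton solution, whatever its eigenvalues and their multiplicities, $\xi\in\mathcal C_P^\circ$.*

## 4. Resonant Solitons with Prescribed Positions

From now on we assume that **at least one channel is empty**. This covers every collision with no incoming pump and every collision with no outgoing pump. The letter $C$ denotes constants that depend only on $P$.

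### 4.1 The equilibrium hive

Since one side has length zero, $P$ has a corner of $60^\circ$. The three vertices of the unit triangle in that corner lie on the boundary. A hive that vanishes on the boundary therefore has a nonnegative concave interpolant that vanishes on this triangle, and so it is identically zero.

This has two consequences. First, by compactness, the increments of any hive are bounded by $C|\partial h|$. Second, every nonzero function that vanishes on the boundary has a negative slack. Hence, for fixed boundary values, the function

$$W(h)=\sum_er_e,\qquad r_e=e^{-\ell_e(h)/2}, \tag{4.1}$$

is strictly convex in the interior values and tends to infinity with them. It has a unique minimizer, which depends continuously on the boundary values.

Let $h$ now denote this minimizer, and put $\Delta_\mu=e^{h_\mu/2}$. Let $\rho>0$ be an upper bound for all the $r_e$. We shall show that the $\Delta_\mu$ are determinants generated by a single matrix.

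### 4.2 The three flags

There are vectors $x_c^j\in\mathbb R^d$, depending continuously on $h$, such that

$$\det\bigl(x_1^1,\dots,x_1^{\mu_1},\,x_2^1,\dots,x_2^{\mu_2},\,x_3^1,\dots,x_3^{\mu_3}\bigr)=\Delta_\mu,\qquad\mu\in P_{\mathbb Z}. \tag{4.2}$$

To see this, set $\Delta_\mu=1$ at all other nonnegative lattice points of sum $d$. Take $x_1^j$ and $x_2^j$ to be suitable multiples of the $j$th and $(d+1-j)$th coordinate vectors, so that (4.2) holds for $\mu_3=0$. Then seek $x_3^k$, successively, in the span of $x_1^1,\dots,x_1^{d-k+1}$. The equations with $\mu_3=k$ form a triangular system whose diagonal entries are, up to sign, the $\Delta_\mu$ with $\mu_3=k-1$. So they are uniquely solvable.

We keep only the vectors with $j\le m_c$. Let $X_c^j$ be the span of $x_c^1,\dots,x_c^j$, and put $X_c=X_c^{m_c}$. The columns in (4.2) form a basis $B_\mu$.

For $0<\mu_c<m_c$, let $\sigma_c(\mu)$ be the coefficient of $x_c^{\mu_c}$ when $x_c^{\mu_c+1}$ is expanded in $B_\mu$. We compare $\sigma_c$ at the two obtuse vertices of a rhombus $e=(\kappa,c)$. Work in the plane $\mathbb R^d/\sum_iX_i^{\kappa_i}$, with its induced area form $[\,\cdot,\cdot\,]$. Write $f_i=x_i^{\kappa_i+1}$ and $f_c'=x_c^{\kappa_c+2}$. The Plücker relation gives

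$$\sigma_c(\kappa+e_a+e_c)-\sigma_c(\kappa+e_b+e_c)=\frac{[f_a,f_c']}{[f_a,f_c]}-\frac{[f_b,f_c']}{[f_b,f_c]}=-\frac{[f_a,f_b][f_c,f_c']}{[f_a,f_c][f_b,f_c]}=-r_e. \tag{4.3}$$

For the last step, put $s_i=(-1)^{\sum_{j>i}\kappa_j}$. Then $[f_i,f_j]=s_is_j\Delta_{\kappa+e_i+e_j}$ for $i<j$, and $[f_c,f_c']=\Delta_{\kappa+2e_c}$. The signs cancel because $(a,b,c)$ is an even permutation.

Traverse the row $\mu_c=k$ of $P_{\mathbb Z}$ in the direction $e_a-e_b$. At its first point, $\mu_a=0$ or $\mu_b=m_b$. At its last point, $\mu_b=0$ or $\mu_a=m_a$. Summing (4.3) gives

$$W=\sum_c\sum_{k=1}^{m_c-1}\bigl[\sigma_c(\text{first point of row }k)-\sigma_c(\text{last point of row }k)\bigr]. \tag{4.4}$$

This identity holds for any vectors for which the determinants (4.2) are positive.

### 4.3 The detuning matrix

We seek one real matrix $Z$ such that, for all three values of $c$,

$$Zx_c^j\in x_c^{j+1}+X_c^j\quad(j<m_c),\qquad ZX_c\subset X_c. \tag{4.5}$$

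For general flags this linear system is overdetermined. We show that it is solvable because $h$ is a critical point of $W$.

Let $\mathfrak n_c$ be the space of matrices $U$ with range in $X_c$ and $UX_c^j\subset X_c^{j-1}$. Let $\chi_c(U)$ be the sum, over $0<k<m_c$, of the coefficient of $x_c^k$ in $Ux_c^{k+1}$. Testing on elementary matrices shows that (4.5) is equivalent to $\mathrm{tr}(ZU)=\chi_c(U)$ for all $U\in\mathfrak n_c$. So $Z$ exists provided that

$$U_c\in\mathfrak n_c,\quad U_1+U_2+U_3=0\quad\Longrightarrow\quad\sum_c\chi_c(U_c)=0. \tag{4.6}$$

Given such $U_c$, put $H_1=0$, $H_2=-U_1$ and $H_3=U_3$, so that $H_a-H_b=U_a$ cyclically. Vary the vectors by $\dot x_c^j=H_cx_c^j$. Subtracting the same traceless matrix from all the $H_c$ does not affect the variations of $\Delta_\mu$ and $\sigma_c$.

*At the last point of a row*, subtract $H_a$. Then

$$\dot x_a=0,\qquad\dot x_b=-U_ax_b,\qquad\dot x_c=U_cx_c.$$

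The second variation has no effect, since either $\mu_b=0$, or $\mu_a=m_a$ and $\dot x_b\in X_a$. The third is strictly triangular. Hence $\dot\Delta_\mu=0$, and $\dot\sigma_c$ is the coefficient of $x_c^k$ in $U_cx_c^{k+1}$. The argument for $\dot\Delta_\mu=0$ applies at every boundary point of $P$, since each is the last point of some row.

*At the first point of a row*, $\dot\sigma_c=0$. If $\mu_a=0$, subtract $H_c$. Then only $x_b$ varies, by $U_bx_b$, which preserves its flag. If $\mu_b=m_b$, subtract $H_b$. Then $\dot x_a=U_ax_a$ preserves its flag, and $\dot x_c=-U_bx_c$ lies in $X_b$.

By (4.4), $\dot W=-\sum_c\chi_c(U_c)$. But the boundary values are stationary and $h$ minimizes $W$, so $\dot W=0$. This proves (4.6).

Adding a scalar to $Z$ preserves (4.5), so we take $\mathrm{tr}\,Z=0$. Put $v_c=x_c^1$ and replace $x_c^j$ by $Z^{j-1}v_c$. This changes neither the flags nor (4.2), and (4.3) remains valid.

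### 4.4 The eigenvalues

We need an elementary fact about $P$. Suppose that functions $g_c$ on $\{0,\dots,m_c\}$ vanish at 0. Then

$$\max_{c,j}|g_c(j)|\le C\max_{\mu\in P_{\mathbb Z}}\Bigl|\sum_cg_c(\mu_c)\Bigr|. \tag{4.7}$$

By linear algebra it suffices to treat a vanishing right side. Each unit triangle lies in three strips $j-1\le\mu_c\le j$, and its edges show that the three corresponding increments of the $g_c$ are equal. Adjacent triangles share two strips, so all increments have a common value. Multiplying this value by $d$ gives zero, which proves (4.7).

Extend $\sigma_c(\mu)$ to all of $P_{\mathbb Z}$ as the coefficient of $Z^{\mu_c-1}v_c$ in $Z^{\mu_c}v_c$, with the value zero if $\mu_c=0$. Computing the trace in $B_\mu$ gives $\sum_c\sigma_c(\mu)=0$. Along each row $\mu_c=k$, the function $\sigma_c$ varies by at most $C\rho$, by (4.3). It is constant on the rows $k=0$ and $k=m_c$. Hence (4.7) yields $|\sigma_c(\mu)|\le C\rho$.

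Fix $c$. Let $\mu^k$ be the last point of the row $\mu_c=k$, and put $Y_k=X_a^{\mu_a^k}+X_b^{\mu_b^k}$. These spaces decrease with $k$ and satisfy

$$\mathbb R^d=Y_k\oplus X_c^k,\qquad ZY_k\subset Y_{k-1}.$$

Let $\pi_k$ be the unique monic polynomial of degree $k$ with $\pi_k(Z)v_c\in Y_k$. Then $\pi_{m_c}$ is the characteristic polynomial of $Z|_{X_c}$. Uniqueness and the inclusion $ZY_k\subset Y_{k-1}$ give a three-term recurrence

$$\lambda\pi_k=\pi_{k+1}+\bigl[\sigma_c(\mu^{k+1})-\sigma_c(\mu^k)\bigr]\pi_k+A_k\pi_{k-1}.$$

To find $A_k$, note that modulo $Y_{k+1}$ the vector $\pi_k(Z)v_c$ is $\pm\Delta_{\mu^{k+1}}/\Delta_{\mu^k}$ times the basis vector that spans $Y_k/Y_{k+1}$. If the path $\mu^k$ has a corner at $k$, then $Z$ maps this basis vector into $Y_k$, and $A_k=0$. Otherwise $Z$ maps it to the basis vector spanning $Y_{k-1}/Y_k$, and

$$|A_k|=\frac{\Delta_{\mu^{k+1}}\Delta_{\mu^{k-1}}}{\Delta_{\mu^k}^2}=r_er_{e'}\le\rho^2.$$

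Here $e,e'$ are the two rhombi with an obtuse vertex at $\mu^k$. The roots of $\pi_{m_c}$ are thus the eigenvalues of a tridiagonal matrix with entries $O(\rho)$. Since the $X_c$ span $\mathbb R^d$,

$$\text{every eigenvalue of }Z\text{ has modulus at most }C\rho. \tag{4.8}$$

Finally, $Z$ is unique. The difference of two traceless solutions of (4.5) preserves all the $X_c^j$. Its diagonal entries in the three flags vanish, by (4.7) applied to their partial sums. It also preserves the lines $X_c^{k+1}\cap Y_k$, which span $X_c$, and so it is zero. As the unique solution of a linear system with continuous coefficients, $Z$ depends continuously on $h$.

### 4.5 The solution

Now take $T=\frac12I+iZ$ and the vectors $v_c$ in (2.2). Any two of the $X_c$ span, by (4.2) on the sides $\mu_c=0$. So this is an $(m_1,m_3)$-soliton, and its eigenvalues are $i/2+O(\rho)$.

Let $\Lambda$ be the largest difference of $h$ between neighboring points, and put

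$$\tau_0(y)=\sum_{\mu\in P_{\mathbb Z}}e^{h_\mu-\mu\cdot y},\qquad\theta=\rho(1+\Lambda)^C.$$

In Appendix A we prove that, if $\theta$ is small enough,

$$\bigl|\partial^\alpha(\log\tau-\log\tau_0)\bigr|\le C\theta\quad\text{on all of }\mathbb R^3,\qquad|\alpha|\le2. \tag{4.9}$$

We also show there that $\log\tau$ depends continuously on $h$ in the uniform norm. By (4.9), $\log\tau$ has the same limiting slopes as $\log\tau_0$. So $F=\log\tau$ has the normalization of Section 3, and the actions are exactly $n_c^\pm$.

The function $h+2q\log(1/\rho)$ is a hive, and $q(\mu)=\frac12|\mu|^2-\frac d2$. A supporting plane of this hive at $\mu$ therefore provides a point $y$ at which

$$e^{h_\nu-\nu\cdot y}\le\rho^{|\nu-\mu|^2}e^{h_\mu-\mu\cdot y}\qquad\text{for all }\nu\in P_{\mathbb Z}.$$

Thus $\inf_y(\log\tau_0+\mu\cdot y)=h_\mu+O(\rho^2)$. By (3.2) and (4.9), the positions of the solution equal $\partial h+O(\theta)$, and they depend continuously on $h$.

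We can also describe the shape of the solution. Normalize the terms of $\tau_0$ to be a probability distribution on $P_{\mathbb Z}$. Then $\partial_a\partial_b\log\tau_0$ is the covariance of $\mu_a$ and $\mu_b$. A change of size $O(\rho)$ in this distribution therefore changes the intensities by $O(\rho)$.

Let $\mu,\nu$ be distinct and not adjacent, so that $|\mu-\nu|^2\ge6$. Their midpoint is a lattice point or the midpoint of a unit edge. There the interpolant of $q$ lies at least $\frac68-\frac14=\frac12$ below the mean of $q(\mu)$ and $q(\nu)$. So the interpolant of $h$ lies at least $\log(1/\rho)$ above the mean of $h_\mu$ and $h_\nu$.

Consequently, at any $y$, the terms of $\tau_0$ that exceed $\rho$ times the largest term belong to one unit triangle. Up to an exponential factor, the three terms of that triangle form a translate of $\tau_A$ or $\tau_B$ in (2.4).

As $y_c\to\pm\infty$, only the terms on one side of $P$ survive. Let $\xi'_j$ be the increments of $h$ along this side. Consecutive increments differ by a sum of two slacks, and hence by at least $4\log(1/\rho)$. Up to an exponential factor, the surviving sum therefore agrees with $\prod_j(1+e^{\xi_j'-z_c})$, with relative error $O(\rho)$ in each coefficient.

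It remains to reach the prescribed positions exactly. Let $\xi\in\mathcal C_P^\circ$ be the boundary of a hive whose slacks are all at least $\delta>0$. Take $\epsilon$ large, and let $\xi'$ range over the ball $|\xi'-\epsilon\xi|\le1$ in $\mathcal L$. Fix the boundary values from $\xi'$ by setting $h=0$ at one vertex.

These values have an extension with slacks at least $\epsilon\delta-C$. Comparing $W$ at this extension with its minimum, we may take $\rho=Ce^{-\epsilon\delta/2}$. The minimizer is then a hive, so $\Lambda=O(\epsilon)$ and $\theta=O(e^{-\epsilon\delta/3})$.

Let $\Xi(\xi')\in\mathcal L$ be the positions of the resulting solution. The map $\xi'\mapsto\epsilon\xi+\xi'-\Xi(\xi')$ is continuous and sends the ball into itself. By Brouwer's theorem there is a $\xi'$ with $\Xi(\xi')=\epsilon\xi$, and it satisfies $\xi'=\epsilon\xi+O(\theta)$. Rescaling by $u(y)\mapsto\epsilon u(\epsilon y)$ gives our main result.

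**Theorem 2.** *Let $P$ be a two-dimensional polygon (2.5) with at least one $n_c^\pm=0$. Let $\xi\in\mathcal C_P^\circ$ be the boundary of a hive with slacks at least $\delta>0$. For every sufficiently large $\epsilon$ there is an $(m_1,m_3)$-soliton solution whose actions are $\epsilon n_c^\pm$ and whose positions are exactly $\xi$. Up to errors that are uniformly $O(e^{-\epsilon\delta/4})$:*

1. *all its eigenvalues equal $i\epsilon/2$;*
2. *each channel is a train of equal solitons,*
$$w_c^\pm(z)=\sum_j\frac{\epsilon^2}{4}\,\mathrm{sech}^2\frac{\epsilon(z-\xi_{c,j}^\pm)}{2};$$
3. *at each point $(x,t)$, its three intensities equal those of a translate of the Option A or Option B soliton with that eigenvalue.*

*Together with Theorem 1, this shows that the set of positions attained by soliton solutions, as the unit $\epsilon$ varies, is exactly $\mathcal C_P^\circ$.*

The solitons travel along the lines on which two terms of $\tau_0$ dominate equally. These lines form a honeycomb in the sense of [9], with one resonant vertex for each unit triangle of $P$.

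## 5. The $(N,N)$-Soliton and Total Up-Conversion

In total up-conversion, the two daughters enter and only the pump leaves. Then $n_c^+=N$ and $n_c^-=0$, and $P$ is the triangle of side $N$. Let $\alpha,\beta,\gamma$ be the decreasing lists of positions of $Q_{12},Q_{23},Q_{13}$, measured in the variables $y_1-y_2$, $y_2-y_3$ and $y_1-y_3$. For example, $\alpha_j/(J_1-J_2)$ is the $x$-position of the $j$th incoming piece of $Q_{12}$, extrapolated freely to $t=0$.

The Knutson–Tao theorem [9] (see also [11]) states that three decreasing lists form the boundary of a hive on this triangle if and only if they are the spectra of three Hermitian matrices with sum zero. Let $\mathcal H_N$ be the Horn cone, consisting of the spectra of the triples $(\mathsf A,\mathsf B,\mathsf A+\mathsf B)$ of $N\times N$ Hermitian matrices. Since $y_1-y_3=-z_2$, Theorems 1 and 2 give the following.

**Corollary 1.** *For every totally up-converting localized solution and every $N$, the positions obtained by cutting each wave into $N$ pieces of equal action lie in $\mathcal H_N$. The positions attained by totally up-converting $(N,N)$-solitons fill exactly the interior of $\mathcal H_N$ in the hyperplane $\sum\gamma_j=\sum\alpha_j+\sum\beta_j$.*

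The same holds for total down-conversion, by the symmetry $u(y)\mapsto-u(-y)$.

For $N=1$ the condition is $\gamma=\alpha+\beta$, which is the relation contained in the solutions of [5]. For $N=2$, the three gaps $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ and $\gamma_1-\gamma_2$ must also be the sides of a nondegenerate triangle. In general the positions obey all of Horn's inequalities, among them $\gamma_{i+j-1}\le\alpha_i+\beta_j$, and there is no further restriction in the interior.

For $N\ge2$, the incoming positions therefore do not determine the outgoing ones. Fix $\alpha$ and $\beta$. By Theorem 2, solutions whose incoming intensities differ by exponentially small amounts can produce any $\gamma$ for which $(\alpha,\beta,\gamma)$ is interior to $\mathcal H_N$.

One can also dispense with the cutting into pieces. Normalize the three profiles to be probability measures. We use the Wasserstein distance $W_1$, which is the $L^1$ distance between quantile functions.

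**Corollary 2.** *The triples of normalized profiles of totally up-converting localized solutions have the same $W_1$-closure as the triples of eigenvalue distributions of $(\mathsf A,\mathsf B,\mathsf A+\mathsf B)$, taken over Hermitian matrices of all sizes.*

Indeed, the averages of a quantile function over $N$ equal intervals converge to it in $L^1$, so Corollary 1 gives one inclusion. For the other, let $\epsilon\to\infty$ in Theorem 2. By (3.2) and (4.9), the integrated quantile functions converge uniformly to those of the point masses at $\alpha,\beta,\gamma$. These functions are concave, so their derivatives converge in $L^1$. Finally, $\mathcal H_N$ is the closure of its interior.

## 6. Conclusion

The relation among the three positions of the resonant $(1,1)$-soliton is the first case of a general law. The positions of any localized solution form the boundary of a hive, and this follows from the Manley–Rowe relations alone. When one channel is empty, every strict hive boundary is attained by a soliton solution. The two options found in [5] then appear as the two kinds of vertex of a honeycomb, and the exponentially small detunings that hold this honeycomb together come from minimizing $W$.

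Two questions remain open. We have prescribed the positions of the solitons but not their phases. Also, when all six channels are occupied, Theorem 1 still holds but our construction fails. For the hexagon with unit sides, all six slacks increase with the single interior value, so $W$ has no critical point. We make no claim about sufficiency in that case.

## Appendix A: Derivation of the estimate (4.9)

**A bound on determinants.** Let $Z$ be any real $d\times d$ matrix with spectral radius at most 1, and let $v_1,v_2,v_3$ be any real vectors. Define $\Delta_\nu$ by (4.2) with $x_c^j=Z^{j-1}v_c$, for all nonnegative $\nu$ of sum $d$. Then, with $|k|=\sum k_i$,

$$\bigl|\det(Z^{k_1}v_{c_1},\dots,Z^{k_d}v_{c_d})\bigr|\le C^{1+|k|}\max_\nu|\Delta_\nu|. \tag{A.1}$$

The Cayley–Hamilton theorem reduces this to the case of all $k_i<d$. Let $\mathcal K$ be the $d\times3d$ matrix with columns $Z^jv_c$, $j<d$. If its rank is less than $d$, both sides vanish. Otherwise, change basis so that its rows are orthonormal, which multiplies both sides by the same factor.

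The normalized data form a compact set, because $Z=(Z\mathcal K)\mathcal K^{\mathsf T}$ is bounded by Cayley–Hamilton. On this set $\max|\Delta_\nu|$ is positive, as one sees by taking $\nu_1=\dim X_1$ and $\nu_1+\nu_2=\dim(X_1+X_2)$. It is therefore bounded below, and (A.1) follows.

Return to the data of Section 4, for which $\Delta_\nu=0$ outside $P$. By (4.8), we can choose $\varrho=C\rho\ge\rho$ so that (A.1) applies to $Z/\varrho$ and to rescaled vectors $t_cv_c$. The new determinants are $\Delta_\nu\varrho^{-q(\nu)}t^\nu$, and their logarithms form a hive. Given $\mu\in P_{\mathbb Z}$, we may thus choose $t_c>0$ so that the largest of them occurs at $\nu=\mu$. For a determinant with $\mu_c$ columns generated by $v_c$, this gives

$$\bigl|\det(Z^{k_1}v_{c_1},\dots,Z^{k_d}v_{c_d})\bigr|\le C(C\rho)^{|k|-q(\mu)}\Delta_\mu. \tag{A.2}$$

If $|k|<q(\mu)$, two columns coincide and the determinant vanishes.

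**The expansion of $\tau$.** Define

$$D_\mu(s)=\det\bigl(e^{-is_1Z}v_{c_1},\dots,e^{-is_dZ}v_{c_d}\bigr),$$

where the index $c$ occurs $\mu_c$ times. This vanishes unless $\mu\in P$. Andréief's form of the Cauchy–Binet formula, applied to (2.2), gives

$$\tau=\sum_{\mu\in P_{\mathbb Z}}e^{-\mu\cdot y}I_\mu(y),\qquad I_\mu(y)=\frac{1}{\mu_1!\mu_2!\mu_3!}\int_{\mathbb R_+^d}D_\mu(s+y)D_\mu(-s-y)\,e^{-\sum s_i}\,ds.$$

Here $s+y$ has components $s_i+y_{c_i}$. For small $\rho$, each $I_\mu$ is an entire function of $y$.

The lowest Taylor term of $D_\mu$ is $(-i)^{q(\mu)}\Delta_\mu\mathcal V(s)$. Here $\mathcal V$ is the product, over the three groups of variables, of the Vandermonde determinants $\det(s_i^j/j!)$. By (A.2), the remaining terms sum to at most

$$C\rho\,\Delta_\mu|s|^{q(\mu)+1}e^{C\rho|s|}.$$

We have $\mathcal V(s+y)=\mathcal V(s)$. Orthonormality of the Laguerre polynomials gives $\int\mathcal V^2e^{-\sum s_i}ds=\mu_1!\mu_2!\mu_3!$. Hence, for small $\rho$ and all complex $y$,

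$$\bigl|e^{-h_\mu}I_\mu(y)-1\bigr|\le C\rho(1+|y|)^Ce^{C\rho|y|}. \tag{A.3}$$

**Uniformity in the plane.** If $\mu_c=0$, then $I_\mu$ does not depend on $y_c$. The same is true if $\mu_c=m_c$. In that case a shift of $y_c$ multiplies the two factors $D_\mu$ by reciprocal determinants on the invariant subspace $X_c$. For the same reason, $I_\mu$ is invariant along $\mathbf 1$.

Call an index $c$ *free* if $0<\mu_c<m_c$. Let $\omega$ be the largest value of $|\mathrm{Re}(y_i-y_j)|$ over pairs of free indices, with $\omega=0$ if there is no such pair. In the tube $|\mathrm{Im}\,y_c|\le1/d$, we may then replace $|y|$ in (A.3) by $C(1+\omega)$.

For a free pair, both points $\mu\pm(e_i-e_j)$ belong to $P$. Comparison with their terms gives

$$\bigl|e^{h_\mu-\mu\cdot y}\bigr|\le\min(1,e^{\Lambda-\omega})\,\tau_0(\mathrm{Re}\,y). \tag{A.4}$$

Also $|\tau_0(y)|\ge(\cos1)\,\tau_0(\mathrm{Re}\,y)$ in the tube. Combining (A.3) and (A.4), we obtain

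$$|\tau/\tau_0-1|\le C\rho(1+\Lambda)^Ce^{C\rho\Lambda}$$

throughout the tube. When the right side is small, $\log(\tau/\tau_0)$ is holomorphic there, and Cauchy's estimates give (4.9).

Finally, each $I_\mu$ depends continuously on $h$, uniformly for bounded $\omega$. By (A.3) and (A.4), the terms with large $\omega$ are uniformly negligible relative to $\tau_0$. Hence $\log\tau$ depends continuously on $h$ in the uniform norm.
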